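\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}

\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cT{\mathcal T}
\def\vf{\mathbf f}
\def\vx{\mathbf x}
\def\vy{\mathbf y}
\def\E{\mathbb E}
\def\F{\mathbb F}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\le{\leqslant}
\def\ge{\geqslant}

\title[Counting matrices of given rank]{An elementary approach to counting matrices of given rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the bound of A.~Mohammadi, A.~Ostafe and I.~E.~Shparlinski (2023) on the number of matrices of given rank with polynomial entries. The proof uses only linear algebra and the order of the real line. It also gives a stronger bound, which holds for entries from any finite set of real numbers and has the best possible exponent in this generality.
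\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let $n\ge m\ge r\ge 1$ and let $\vf=(f_{i,j})$ be an $m\times n$ array of non-constant univariate polynomials over $\Z$. For a positive integer $H$, we write $L_{\vf,r}(H)$ for the number of choices of integers $x_{i,j}\in[-H,H]$ for which the matrix
\[
\bigl(f_{i,j}(x_{i,j})\bigr)_{1\le i\le m,\ 1\le j\le n}
\]
has rank $r$. When $m=n$, we write $N_\vf(H)$ for the number of choices which make it singular, and $N_\vf(H,p)$ for the number which make it singular modulo a prime $p$.

The problem of bounding $L_{\vf,r}(H)$ arose in the work of Blomer and Li~\cite{BlLi} on values of random diagonal forms. We treat it as a case of a problem with no arithmetic in it. For a finite set $\cA\subseteq\R$ of cardinality $A$, let $R_{m,n,r}(\cA)$ be the number of $m\times n$ matrices of rank $r$ with entries in $\cA$.

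Throughout, $U\ll V$ and $U=O(V)$ mean that $|U|\le cV$, where $c$ depends only on $m$, $n$ and, if polynomials are involved, their degrees.

\subsection{Previous results}
If every $f_{i,j}(X)$ equals $X$, then $L_{\vf,r}(H)=H^{nr+o(1)}$ by a theorem of Katznelson~\cite{Katz}. If every $f_{i,j}(X)$ equals $X^d$, the proof of~\cite[Lemma~3]{BlLi} gives the upper bound $H^{mr+(n-r)(r-1)+o(1)}$.

The main theorem of Mohammadi, Ostafe and Shparlinski~\cite[Theorem~2.1]{MOS} states that if $r\ge4$ and all $\deg f_{i,j}\ge d\ge3$, then
\begin{equation}\label{eq:MOS}
L_{\vf,r}(H)\le H^{m+nr-r+\Delta+o(1)},\qquad H\to\infty,
\end{equation}
where
\[
\Delta=\max_{3\le t\le r}\{0,\ (t-1)m-n(s_t-1)-r(t-s_t)\}.
\]
Here $s_t=\min\{(t+5)/4,3\}$ for $t\le10$, and otherwise $s_t$ is the greatest integer $s\le d$ such that $s(s+1)\le t+1$. Their proof sorts matrices by the number of terms in the linear relations between rows, and bounds the number of solutions to each resulting equation $\sum a_if_i(x_i)=0$. Depending on the number of terms, this takes Pila's bound~\cite{Pila} together with an irreducibility theorem of Tverberg, or Hua's inequality~\cite{Hua}, or an estimate from Wooley's work~\cite{Wool} on the Vinogradov mean value theorem.

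Manning, Ostafe and Shparlinski~\cite{MaOS} have combined the same scheme with bounds for unit equations. For subsets $\cA$ of a fixed multiplicative group of finite rank, they reach the exponent $m+nr-r$ when $2m\le n+r$. For arbitrary $\cA\subseteq\R$, Shkredov and Shparlinski~\cite{ShSh} have shown that for $n\ge4$ only $O(A^{n^2-2+2/n})$ matrices of size $n\times n$ can share a determinant, and in particular can be singular.

\subsection{Description of our results}
We prove~\eqref{eq:MOS} with $0$ in place of $\Delta$, for all $r\ge1$ and $d\ge1$. None of the results above is used. Apart from linear algebra, we need only that $M$ hyperplanes cut $\R^j$ into at most $(M+1)^j$ regions.

The idea is to count the possible column spaces $V$ together with their points. If the points of $V$ lie far apart in the grid $\cA^m$, there are few choices for each column. If they lie close together, then $V$ is spanned by a point and some of its near neighbours, so there are few choices for $V$. For $n\ge m$ the two estimates compensate each other.

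This strategy is modelled on the lattice point count of Katznelson~\cite{Katz}, and Lemma~\ref{lem:minima} below plays the part of Minkowski's second theorem. Cutting a Cartesian product into cells is a known device of incidence geometry, see Solymosi and de~Zeeuw~\cite{SdZ}; it is applied to determinants, at a single scale, in~\cite{ShSh}. The closest argument we know is that of Solymosi and T\'oth~\cite[Section~2]{SoTo}, which extends one of Solymosi and Vu~\cite{SoVu}. They use nested dyadic cubes and nearby spanning points to count rich flats in homogeneous point sets. What we add is the use of successive minima attached to each point, and of cells with one frozen coordinate.

Independently of this, we give a direct proof of the asymptotic formula for $N_\vf(H,p)$ from~\cite[Theorem~2.8]{MOS}.

\section{Main results}

\subsection{Results over $\Z$ and $\R$}
Since $\Delta\ge0$, the following bound contains~\eqref{eq:MOS}.

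\begin{theorem}\label{thm:poly}
Let $n\ge m\ge r\ge1$ and let all $f_{i,j}\in\Z[X]$ be non-constant. Then for $H\ge2$ we have
\[
L_{\vf,r}(H)\ll H^{m+nr-r}(\log H)^{n(r-1)}.
\]
\end{theorem}

For $m=n>r\ge4$ we have $\Delta=(n-r)(r-s_r)>0$, so the improvement is strict. Summing over $r<n$ gives
\[
N_\vf(H)\le H^{n^2-n+1+o(1)}.
\]
This saves $n-1$ in the exponent, while~\eqref{eq:MOS} saves $s_{n-1}$, which is about $\min\{d,\sqrt n\}$.

We deduce Theorem~\ref{thm:poly} from a bound for arbitrary sets.

\begin{theorem}\label{thm:sets}
Let $n\ge m\ge r\ge1$. For every set $\cA\subseteq\R$ of finite cardinality $A\ge2$ we have
\[
R_{m,n,r}(\cA)\ll A^{m+nr-r}(\log A)^{n(r-1)}.
\]
\end{theorem}

\begin{remark}\label{rem:sharp}
An example from~\cite[Section~2.1]{MaOS} shows that the exponent of $A$ cannot be lowered. Let $\cA=\{2,2^2,\ldots,2^{2k}\}$. Fill the first $r$ rows with elements of $\{2,2^2,\ldots,2^k\}$, and let each other row be the first row times such an element. This gives $k^{m+nr-r}$ matrices, and all but a proportion $O(1/k)$ of them have rank $r$.
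\end{remark}

\subsection{Results over $\F_p$}
The next formula is obtained in~\cite[Theorem~2.8]{MOS}, with a larger error term, from an absolute irreducibility lemma, the Lang--Weil bound and a theorem of Fouvry. Our proof uses the Parseval identity and the Cauchy inequality, in the spirit of~\cite{CHIKR,Vinh}.

\begin{theorem}\label{thm:Fp}
Let $m=n\ge3$ and let $p$ be a prime modulo which all the polynomials $f_{i,j}$ have positive degree. Then for $1\le H<p/2$ we have
\[
N_\vf(H,p)=\frac1p(2H+1)^{n^2}+O\bigl(H^{n^2-2}p^{1/2}\bigr).
\]
\end{theorem}

\section{Point counting on subspaces}

\subsection{Preparations}
In this section $\cA\subseteq\R$ has cardinality $A=2^\nu$ with $\nu\ge1$. A \emph{scale} is one of the numbers $1,2,4,\ldots,A$. For each scale $h$, we list $\cA$ in increasing order and cut it into blocks of $h$ consecutive elements.

We partition the non-zero vectors of $\cA^m$ into \emph{$h$-cells}. Two vectors lie in the same $h$-cell if
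\begin{itemize}
\item their first non-zero coordinates have the same position and the same value, and
\item in each later position, their coordinates lie in the same block of size $h$.
\end{itemize}
Thus an $h$-cell has at most $h^{m-1}$ points, a $2h$-cell is a union of at most $2^{m-1}$ of the $h$-cells, and the number of $A$-cells is at most $mA$. We write $\cC_h(\vx)$ for the $h$-cell containing $\vx$.

\begin{lemma}\label{lem:cells}
Let $h\le g$ be scales, let $\cC$ be a $g$-cell and let $j\ge0$. A linear subspace $W\subseteq\R^m$ of dimension at most $j+1$ meets at most $(mg/h)^j$ of the $h$-cells in $\cC$.
\end{lemma}

\begin{proof}
We may assume that $W$ meets $\cC$. The cell $\cC$ lies in a hyperplane $x_i=c$ with $c\ne0$. This hyperplane misses the origin, so it meets $W$ in an affine space $F$ of dimension at most $j$.

In each later coordinate, $\cC$ ranges over $g/h$ blocks of size $h$. We place a cut strictly between each two neighbouring ones. This gives $M\le m(g/h-1)$ hyperplanes which avoid $\cC$ and separate any two of its $h$-cells. Hence points of $W\cap\cC$ from different $h$-cells lie in different regions into which these hyperplanes cut $F$.

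There are at most $(M+1)^j\le(mg/h)^j$ such regions. Indeed, this is clear if $j=0$ or $M=0$. Otherwise, by induction, the first $M-1$ hyperplanes make at most $M^j$ regions, and the last one splits at most $M^{j-1}$ of them.
\end{proof}

\subsection{Successive minima}
Let $V\subseteq\R^m$ be a linear subspace of dimension $r\ge1$ and let $\vx\in V\cap\cA^m$ be non-zero. For $j=1,\ldots,r-1$, let $h_j$ be the least scale $h$ such that
\[
V\cap\cC_h(\vx)\ \text{contains $j+1$ linearly independent vectors},
\]
and let $h_j=A$ if there is no such scale. Clearly $h_1\le\cdots\le h_{r-1}$. We call $(h_1,\ldots,h_{r-1})$ the \emph{type} of $\vx$ in $V$ and put
\[
D_V(\vx)=h_1\cdots h_{r-1}\le A^{r-1}.
\]
There are $O(\nu^{r-1})$ possible types.

\begin{lemma}\label{lem:minima}
For any $D\ge1$, the number of non-zero $\vx\in V\cap\cA^m$ with $D_V(\vx)\ge D$ is $O(\nu^{r-1}A^r/D)$.
\end{lemma}

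\begin{proof}
Let $\cT$ be the set of points of a fixed type $(h_1,\ldots,h_{r-1})$ in $V$. Put $h_0=1$ and $h_r=A$, and let $c_j$ be the number of $h_j$-cells which meet $\cT$. Then $c_0=\#\cT$ and $c_r\le mA$. We claim that
\begin{equation}\label{eq:step}
c_j\ll(h_{j+1}/h_j)^j\,c_{j+1},\qquad j=0,\ldots,r-1.
\end{equation}
This is trivial if $h_j=h_{j+1}$. Otherwise let $g=h_{j+1}/2\ge h_j$. At most $2^{m-1}c_{j+1}$ of the $g$-cells meet $\cT$. For each such cell $\cC$, the span of $V\cap\cC$ has dimension at most $j+1$. For $j<r-1$ this holds by the definition of $h_{j+1}$, and for $j=r-1$ it holds because $\dim V=r$. Applying Lemma~\ref{lem:cells} to this span, we obtain~\eqref{eq:step}.

Multiplying the inequalities~\eqref{eq:step} gives
\[
\#\cT\ll A\prod_{j=0}^{r-1}\left(\frac{h_{j+1}}{h_j}\right)^j=\frac{A^r}{h_1\cdots h_{r-1}}.
\]
It remains to sum over the types with $h_1\cdots h_{r-1}\ge D$.
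\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem~\ref{thm:sets}}
After enlarging $\cA$ to at most twice its size, we may assume that $A=2^\nu$.

Consider a matrix counted by $R_{m,n,r}(\cA)$, and let $V$ be its column space. Choose a non-zero column $\vx$ for which $D=D_V(\vx)$ is smallest, and let $(h_1,\ldots,h_{r-1})$ be its type. Suppose that the first $k$ of the $h_j$ are less than $A$ and the other $\ell=r-1-k$ equal $A$, so that
\[
D=h_1\cdots h_kA^\ell.
\]
By the definition of $h_j$, we can successively choose
\[
\vy_j\in V\cap\cC_{h_j}(\vx),\qquad j=1,\ldots,k,
\]
so that $\vx,\vy_1,\ldots,\vy_k$ are linearly independent. The vectors $\vy_j$ need not be columns. Since the columns span $V$, some $\ell$ further columns complete $\vx,\vy_1,\ldots,\vy_k$ to a basis of $V$.

We now fix the type, the position of $\vx$ and the positions of these $\ell$ columns, which can be done in $O(\nu^{r-1})$ ways. This fixes $D$, $k$ and $\ell$. We count the corresponding matrices in two steps.

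First we choose the basis. There are at most $A^m$ choices for $\vx$, then at most $h_j^{m-1}$ for each $\vy_j$, and at most $A^m$ for each of the $\ell$ columns. The number of choices is therefore at most
\[
A^m(h_1\cdots h_k)^{m-1}A^{m\ell}=A^{m+\ell}D^{m-1}.
\]

The basis determines $V$. Each of the other $n-1-\ell$ columns lies in $V\cap\cA^m$, and by the choice of $\vx$ it is either zero or has $D_V\ge D$. By Lemma~\ref{lem:minima}, it can be chosen in $O(K)$ ways, where
\[
K=\nu^{r-1}A^r/D\ge A.
\]

Hence, up to a constant factor, the number of matrices is at most
\begin{align*}
A^{m+\ell}D^{m-1}K^{n-1-\ell}&\le A^mD^{m-1}K^{n-1}\\
&=A^{m+nr-r}D^{m-n}\nu^{(n-1)(r-1)}.
\end{align*}
As $n\ge m$, we have $D^{m-n}\le1$. Summing over the $O(\nu^{r-1})$ choices of type and positions completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:poly}}
Take a set $\cA\subseteq\R$ of cardinality $mn(2H+1)$ containing all values of all $f_{i,j}$ at the integers of $[-H,H]$. A non-constant polynomial $f$ takes each value at most $\deg f$ times. Thus
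\[
L_{\vf,r}(H)\le R_{m,n,r}(\cA)\prod_{i,j}\deg f_{i,j},
\]
and Theorem~\ref{thm:sets} gives the result.\qed

\subsection{Proof of Theorem~\ref{thm:Fp}}
Choose the integers $x_{i,j}\in[-H,H]$ independently and uniformly, and let $\xi_{i,j}\in\F_p$ be the residue of $f_{i,j}(x_{i,j})$. Let $\delta$ be the largest probability with which some $\xi_{i,j}$ takes some value, so that $1/p\le\delta\ll1/H$. We use two standard facts, usually credited to Odlyzko and to Schwartz and Zippel, respectively.
\begin{itemize}
\item[(i)] A row lies in a given subspace of codimension $k$ with probability at most $\delta^k$, since on this subspace some $k$ coordinates are determined by the others.
\item[(ii)] A non-zero polynomial of degree at most one in each entry vanishes with probability $O(\delta)$, by induction on the number of variables.
\end{itemize}

Expand $\det(\xi_{i,j})=\gamma_1\xi_{1,1}+\cdots+\gamma_n\xi_{1,n}$ along the first row. Let $P$ be the probability that this vanishes, conditioned on the other rows, and put $Z=|P-1/p|$. It suffices to show that $\E Z\ll\delta^2p^{1/2}$.

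If all $\gamma_j$ vanish, then one of the last $n-1$ rows lies in the span of the other $n-2$. By~(i) this has probability $O(\delta^2)$. In all other cases $Z\le\delta$, again by~(i). By~(ii), each $\gamma_j$ vanishes with probability $O(\delta)$. So the event $\gamma_1\gamma_2\gamma_3=0$ contributes $O(\delta^2)$ to $\E Z$.

Let $\Omega$ be the event $\gamma_1\gamma_2\gamma_3\ne0$, and let $\varphi_j(\lambda)=|\E\exp(2\pi i\lambda\xi_{1,j}/p)|$. The Parseval identity gives $\sum_{\lambda\in\F_p}\varphi_j(\lambda)^2\le p\delta$. On $\Omega$, orthogonality and the Cauchy inequality yield
\[
Z^2\le\Biggl(\frac1p\sum_{\lambda\ne0}\prod_{j=1}^3\varphi_j(\lambda\gamma_j)\Biggr)^2
\le\frac\delta p\sum_{\lambda\ne0}\varphi_1(\lambda)^2\varphi_2(\lambda\gamma_2/\gamma_1)^2.
\]
The cofactors $\gamma_1$ and $\gamma_2$ have no monomial in common. Hence, by~(ii), for each $c\in\F_p$ we have $\gamma_2=c\gamma_1$ with probability $O(\delta)$. Therefore
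\[
\E\bigl(Z^2\mathbf 1_\Omega\bigr)\ll\frac{\delta^2}p\sum_{\lambda\ne0}\varphi_1(\lambda)^2\sum_{c\in\F_p}\varphi_2(c\lambda)^2\le\delta^4p,
\]
and so $\E(Z\mathbf 1_\Omega)\ll\delta^2p^{1/2}$, as required.\qed

\section{Further improvements and generalisations}

The proof of Theorem~\ref{thm:poly} applies without change to any functions $f_{i,j}\colon\Z\to\R$ which take each value a bounded number of times.

The order of $\R$ is needed only for Lemma~\ref{lem:cells}. Some property of the field has to be used, since the number of singular $n\times n$ matrices over $\F_p$ has order $p^{n^2-1}$. In particular, we make no claim about the bound for ranks modulo $p$ in~\cite[Theorem~2.7]{MOS}.

By Remark~\ref{rem:sharp}, any power saving in Theorem~\ref{thm:poly} must use more about the entries than the number of their values. The linear case suggests the following question.

\begin{prob}
Is it true that $L_{\vf,r}(H)\le H^{nr+o(1)}$ for all $n\ge m\ge r\ge1$ and all non-constant polynomials $f_{i,j}\in\Z[X]$?
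\end{prob}

\end{document}
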